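\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Hm}{\mathcal H^{n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Brunn--Minkowski theory for nonlinear capacity]{Short proofs of the Brunn--Minkowski inequality and the Minkowski theorem for nonlinear capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

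\begin{abstract}
Akman, Gong, Hineman, Lewis and Vogel proved two theorems about the capacity attached to an equation $\nabla\cdot\A(\nabla u)=0$ of $p$-Laplace type, $1<p<n$. We give short proofs of both.

Part 1 treats the Brunn--Minkowski inequality. One Lagrange multiplier computation yields the inequality and its case of equality. The latter no longer requires $\A$ to be a gradient.

Part 2 treats the Minkowski problem. Outside a convex set, Hopf's barrier bounds the gradient of the capacitary function pointwise by its normal derivative at the boundary. Together with an elementary energy inequality, this replaces the boundary Harnack theory, the weak continuity of the boundary measures, and the approximation by polytopes in the original proof.
\end{abstract}

\maketitle

\part{The Brunn--Minkowski inequality for nonlinear capacity}

\section{Introduction}

For convex bodies $E_1,E_2\subset\R^n$ and $0<\lambda<1$, the theorem of Brunn and Minkowski asserts that
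\[
\operatorname{Vol}(\lambda E_1+(1-\lambda)E_2)^{1/n}\ge
\lambda\operatorname{Vol}(E_1)^{1/n}+(1-\lambda)\operatorname{Vol}(E_2)^{1/n},
\]
with equality exactly when the bodies are homothetic; see \cite{Sc}. Several set functions of potential theory obey the same law, with $n$ replaced by their degree of homogeneity. Borell \cite{B} proved this for Newtonian capacity, and Caffarelli, Jerison and Lieb \cite{CJL} found the extremal pairs. Colesanti and Salani \cite{CS} obtained both results for
\[
\Cp_p(E)=\inf\Big\{\int|\nabla\psi|^p\,dx:\ \psi\in C_0^\infty(\R^n),\ \psi=1\text{ near }E\Big\},\qquad 1<p<n.
\]

Akman, Gong, Hineman, Lewis and Vogel \cite{AGHLV} extended the inequality to equations that need not be isotropic or variational. In the variational case they also characterized equality and solved the associated Minkowski problem. The range $p\ge n$ is studied in \cite{ALSV}. For the $p$-Laplacian, Akman \cite{Ak} has recently removed the convexity hypothesis. His treatment of equality uses analyticity, which is unavailable for the equations considered here.

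This paper proves the two main theorems of \cite{AGHLV} from classical elliptic theory. No result of that paper is assumed.

\section{Notation and statement of results}

Fix $n\ge2$ and $1<p<n$. A \emph{convex body} is a compact convex set with nonempty interior. We write $h_E(\xi)=\max_{x\in E}\ip x\xi$ for the support function, $d(x,E)$ for the distance to $E$, and $E^\epsilon=E+\bar B(0,\epsilon)$. Positive constants $c,C$ may depend on the equation and on sets that have been fixed, but not on variable points or radii.

\begin{definition}
The class $M_p(\alpha)$ consists of the maps $\A:\R^n\to\R^n$ that are $C^1$ away from $0$, satisfy $\A(t\eta)=t^{p-1}\A(\eta)$ for $t\ge0$, and obey
\[
\ip{D\A(\eta)\xi}{\xi}\ge\alpha^{-1}|\eta|^{p-2}|\xi|^2,\qquad
\sum_{i,j}|\partial_j\A_i(\eta)|\le\alpha|\eta|^{p-2}\qquad(\eta\ne0).
\]
A continuous $W^{1,p}_{\rm loc}$ weak solution of $\nabla\cdot\A(\nabla u)=0$ is called $\A$-harmonic.
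\end{definition}

Such maps satisfy $|\A(\eta)|\le C|\eta|^{p-1}$ and
\begin{equation}\label{mono}
\ip{\A(\eta)-\A(\eta')}{\eta-\eta'}\ge c(|\eta|+|\eta'|)^{p-2}|\eta-\eta'|^2 .
\end{equation}
Translations, dilations and multiplication by positive constants preserve $\A$-harmonicity.

Call a compact convex set $E$ \emph{admissible} if $\Cp_p(E)>0$. Let $\D$ be the space of continuous functions on $\R^n$ that tend to $0$ at infinity and have gradient in $L^p$. The \emph{capacitary function} $u_E$ of an admissible set is the unique member of $\D$ that equals $1$ on $E$ and is $\A$-harmonic off $E$. Put
\[
\Cp_\A(E)=\int\ip{\A(\nabla u_E)}{\nabla u_E}\,dx,\qquad V(E)=\Cp_\A(E)^{1/(n-p)}.
\]
The admissible sets are exactly the compact convex sets of positive $\A$-capacity in \cite{AGHLV}. For $\rho>0$ we have $u_{\rho E+z}(\rho x+z)=u_E(x)$ and $V(\rho E+z)=\rho V(E)$.

\begin{maintheorem}\label{A}
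Let $\A\in M_p(\alpha)$, let $E_1,E_2$ be admissible, and let $0<\lambda<1$. Then
\begin{equation}\label{BM}
V(\lambda E_1+(1-\lambda)E_2)\ge\lambda V(E_1)+(1-\lambda)V(E_2).
\end{equation}
Suppose also that
\begin{equation}\label{R}
D\A\text{ is locally Lipschitz in }\R^n\setminus\{0\}.
\end{equation}
Then equality holds in \eqref{BM} if and only if $E_1$ and $E_2$ are homothetic.
\end{maintheorem}

By homogeneity, \eqref{R} is the regularity hypothesis of \cite[Theorem A]{AGHLV}. The statement on equality there assumes in addition that $\A=\nabla f$.

The proof of \eqref{BM} is the maximum principle argument of Gabriel \cite{Ga}, Lewis \cite{L} and Borell \cite{B}, as used in \cite{CS,AGHLV}. Lemma \ref{radial}, Proposition \ref{sum} and the Harnack argument in Lemma \ref{ratio} all have counterparts in \cite{AGHLV}. We shorten the argument by avoiding the fundamental solution and by using a Lagrange multiplier on pairs of points at the same level. Such pairs also appear in \cite{RR,W}.

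The main saving in this part concerns equality. The proofs in \cite{CS,AGHLV} work with second derivatives of support functions, on level sets known to have positive curvature everywhere. In \cite{AGHLV} this requires an explicit fundamental solution and $C^2$ asymptotics at infinity. We read the necessary Hessian identity directly from the Lagrange condition. Positive curvature is then needed at only one point, and every smooth convex body has such a point. The last step is unique continuation, as in \cite{AGHLV}.

\section{Basic estimates for $\A$-harmonic functions}

We use the following classical facts.

\smallskip\noindent
\emph{Comparison.} If $w_1,w_2$ are $\A$-harmonic in an open set $O$, and $\limsup(w_1-w_2)\le0$ at each point of $\partial O$ (and at infinity, if $O$ is unbounded), then $w_1\le w_2$. This follows from \eqref{mono}.

\smallskip\noindent
\emph{Interior estimates} \cite{S,T}. If $w\ge0$ is $\A$-harmonic in $B(x,2r)$, then for some $\kappa\in(0,1)$
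\begin{equation}\label{int}
\sup_{B(x,r)}\big(w+r|\nabla w|\big)+r^{1+\kappa}[\nabla w]_{C^\kappa(B(x,r))}\le C\inf_{B(x,r)}w .
\end{equation}
This applies to $1-u_E$ too, since $\eta\mapsto-\A(-\eta)$ belongs to $M_p(\alpha)$. In particular $0<u_E<1$ off $E$.

\smallskip\noindent
\emph{Second derivatives.} Under \eqref{R}, difference quotients and Schauder theory \cite{GT} show that an $\A$-harmonic $w$ is $C^2$ where $\nabla w\neq0$. There
\begin{equation}\label{nondiv}
\tr\big(a(\nabla w)D^2w\big)=0,
\end{equation}
where $a(\eta)$ is the symmetric part of $D\A(\eta/|\eta|)$. This matrix is bounded, uniformly positive definite, locally Lipschitz, and depends only on the direction of $\eta$.

\smallskip\noindent
\emph{Existence of $u_E$.} Solve the Dirichlet problem in $B(0,R)\setminus E$ by monotonicity \cite[Appendix I]{HKM} and let $R\to\infty$. The energies stay bounded, so the limit lies in $L^{np/(n-p)}$, and it tends to $0$ at infinity by \eqref{int}. For $x\in E$ and small $r$, the set $E\cap\bar B(x,r)$ contains a copy of $E$ scaled by $r/\operatorname{diam}E$. Wiener's criterion \cite{GZ} therefore gives continuity on $E$.

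\smallskip
Every $\psi\in\D$ that vanishes on $E$ is a valid test function for $u_E$. Indeed, the truncations $\operatorname{sgn}(\psi)(|\psi|-\epsilon)^+$ have compact support off $E$, and their gradients converge to $\nabla\psi$ in $L^p$. Hence
\begin{equation}\label{flux}
\Cp_\A(E)=\int\ip{\A(\nabla u_E)}{\nabla\phi}\,dx\quad\text{whenever }\phi\in\D,\ \phi=1\text{ on }E.
\end{equation}

\begin{lemma}\label{comp}
If $u_E\le k\,u_F$ near infinity, then $\Cp_\A(E)\le k^{p-1}\Cp_\A(F)$. In particular, $\Cp_\A$ is monotone under inclusion.
\end{lemma}

\begin{proof}
Let $k'>k$ and $w=k'u_F-u_E$. Choose $R$ so that $E\cup F\subset B(0,R)$ and $w>0$ for $|x|\ge R$. Let $\phi=1$ in $B(0,R)$, and let $\phi=\min\{1,w/\min_{|x|=R}w\}$ elsewhere. By \eqref{flux} and \eqref{mono},
\[
(k')^{p-1}\Cp_\A(F)-\Cp_\A(E)=\int\ip{\A(k'\nabla u_F)-\A(\nabla u_E)}{\nabla\phi}\,dx\ge0 .
\]
Let $k'\to k$. If $E\subset F$, comparison gives $u_E\le u_F$.
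\end{proof}

\begin{lemma}\label{radial}
If $0$ is an interior point of $E$, then $-\ip{x}{\nabla u_E(x)}\ge c\,u_E(x)$ off $E$.
\end{lemma}

\begin{proof}
Write $u=u_E$, and choose $R$ so that $u\le1/2$ where $d(\cdot,E)\ge R$. For $\xi\in\Sp$, comparison with an affine function in a slab gives
\[
u(y)\le1-\frac{\ip y\xi-h_E(\xi)}{2R}\quad\text{when }0\le\ip y\xi-h_E(\xi)\le R .
\]
Take $x\in\partial E$, an outer normal $\xi$ at $x$, and $y=(1+s)x$ with $s>0$ small. Since $h_E\ge c$, we get $u((1+s)x)\le(1-cs)u(x)$ on $\partial E$. By comparison this holds off $E$. Differentiate at $s=0$.
\end{proof}

\section{Level sets of capacitary functions}

Assume \eqref{R} in this section. Both assertions of Theorem \ref{A} rest on the following calculus lemma.

\begin{lemma}\label{two}
Let $w_1,w_2,w$ be $C^2$ near $x$, $y$ and $z=x+y$ respectively, with nonzero gradients at these points. Suppose that $w_1(x)=w_2(y)$ and that
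\[
\Psi(x',y')=\min\{w_1(x'),w_2(y')\}-w(x'+y')
\]
has a local maximum at $(x,y)$. Put $q=\nabla w(z)$. Then there are $\theta_1,\theta_2>0$ with $\theta_1+\theta_2=1$ such that $\theta_1\nabla w_1(x)=\theta_2\nabla w_2(y)=q$ and
\[
S:=D^2w(z)-\theta_1^3D^2w_1(x)-\theta_2^3D^2w_2(y)\ge0 .
\]
If $S=0$, then $\theta_1^2D^2w_1(x)-\theta_2^2D^2w_2(y)$ is a multiple of $q\otimes q$.
\end{lemma}

\begin{proof}
Restrict $\Psi$ to the hypersurface $\{w_1(x')=w_2(y')\}$. Lagrange's rule gives real numbers $\theta_1+\theta_2=1$ for which
\[
\theta_1w_1(x')+\theta_2w_2(y')-w(x'+y')
\]
is critical at $(x,y)$. This is the assertion about gradients, and it forces $\theta_i\ne0$. If $\theta_1<0$, moving $x'$ in the direction $\nabla w_1(x)$ would increase $\Psi$. So $\theta_1>0$, and likewise $\theta_2>0$.

The second order condition says that the quadratic form
\[
Q(X,Y)=\theta_1D^2w_1(x)[X,X]+\theta_2D^2w_2(y)[Y,Y]-D^2w(z)[X+Y,X+Y]
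\]
is nonpositive on the tangent space $\{\ip qX/\theta_1=\ip qY/\theta_2\}$. This space contains $(\theta_1\eta,\theta_2\eta)$ for every $\eta\in\R^n$, and $Q(\theta_1\eta,\theta_2\eta)=-S[\eta,\eta]$. Thus $S\ge0$.

If $S=0$, these vectors are null for a semidefinite form, so they are $Q$-orthogonal to the whole tangent space. Pairing them with $(\tau,-\tau)$, where $\tau\perp q$, gives $\theta_1^2D^2w_1(x)\tau=\theta_2^2D^2w_2(y)\tau$. A symmetric matrix that annihilates $q^\perp$ is a multiple of $q\otimes q$.
\end{proof}

\begin{proposition}\label{sum}
If $E_1,E_2$ are admissible, then for all $x,y\in\R^n$,
\[
u_{E_1+E_2}(x+y)\ge\min\{u_{E_1}(x),u_{E_2}(y)\}.
\]
\end{proposition}

\begin{proof}
For admissible $E$, comparison gives $u_E\le u_{E^\epsilon}\le u_E/\min_{E^\epsilon}u_E$, so $u_{E^\epsilon}\to u_E$ as $\epsilon\to0$. We may therefore assume that $E_1,E_2$ are bodies. By Lemma \ref{radial}, the functions $u_i=u_{E_i}$ and $u=u_{E_1+E_2}$ then have nonzero gradient, and are $C^2$, outside their respective sets.

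Suppose the assertion fails. Put $w=u$ and $w_i=u_i^{1+\delta}$ with $\delta>0$ small. The function $\Psi$ of Lemma \ref{two} has a positive supremum, which is attained at some $(x,y)$ because the $u_i$ vanish at infinity. At $z=x+y$ we have $u(z)<1$, so $z\notin E_1+E_2$ and $\nabla u(z)\ne0$.

If $w_1(x)>w_2(y)$, varying $x$ alone would give $\nabla u(z)=0$. By symmetry, $w_1(x)=w_2(y)$. This common value is less than $1$, since $z\notin E_1+E_2$. So Lemma \ref{two} applies. The three gradients have the same direction, and with $a=a(q)$ equation \eqref{nondiv} gives
\[
\tr(aD^2u(z))=0,\qquad
\tr(aD^2w_i)=\delta(1+\delta)u_i^{\delta-1}\ip{a\nabla u_i}{\nabla u_i}>0
\]
at the relevant points. Hence $\tr(aS)<0$, contradicting $S\ge0$.
\end{proof}

\begin{corollary}\label{level}
Let $E$ be admissible and $0<t<1$. Then $K_E(t)=\{u_E\ge t\}$ is a convex body, and $\Cp_\A(K_E(t))=t^{1-p}\Cp_\A(E)$. Off $E$, the function $u_E$ is $C^2$ and has nonzero gradient. For large $|x|$, $|\nabla u_E(x)|$ is comparable to $u_E(x)/|x|$.
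\end{corollary}

\begin{proof}
Proposition \ref{sum} for the pair $\lambda E$, $(1-\lambda)E$ gives convexity. The capacitary function of $K_E(t)$ is $\phi=\min\{u_E/t,1\}$, and \eqref{flux} with this $\phi$ gives the capacity. For the remaining assertions use \eqref{int}, and apply Lemma \ref{radial} to translates of the bodies $K_E(t)$.
\end{proof}

\begin{lemma}\label{ratio}
For admissible $E,F$,
\[
\lim_{|x|\to\infty}\frac{u_E(x)}{u_F(x)}=\Big(\frac{\Cp_\A(E)}{\Cp_\A(F)}\Big)^{1/(p-1)}.
\]
If $F\subset E$ and the capacities agree, then $F=E$.
\end{lemma}

\begin{proof}
For large $R$ put $m(R)=\min_{|x|=R}u_E/u_F$. By comparison, $u_E\ge m(R)u_F$ for $|x|\ge R$, and $u_E/u_F$ is bounded near infinity. So $m(R)$ increases to some $\ell\in(0,\infty)$.

For $k>0$, the function $u_E-ku_F$ solves $\nabla\cdot(b\nabla w)=0$ off $E\cup F$, where
\[
b=\int_0^1D\A\big(s\nabla u_E+(1-s)k\nabla u_F\big)\,ds .
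\]
The upper and lower ellipticity bounds of $b$ are both comparable to $(|\nabla u_E|+k|\nabla u_F|)^{p-2}$. Take $k=m(R/2)$. By Corollary \ref{level} and \eqref{int}, the equation is uniformly elliptic in $\{R/2<|x|<2R\}$, with ellipticity ratio independent of $R$. Harnack's inequality \cite[Theorem 8.20]{GT}, together with \eqref{int} for $u_F$, gives
\[
\max_{|x|=R}\frac{u_E}{u_F}-m(R/2)\le C\big(m(R)-m(R/2)\big)\longrightarrow0 .
\]
Thus $u_E/u_F\to\ell$. Lemma \ref{comp}, applied in both directions, identifies $\ell$.

In the last assertion $u_E\ge u_F$, so $1\le m(R)\le\ell=1$. Thus $u_E-u_F$ vanishes somewhere off $E$. By the strong maximum principle for the linear equation above, it vanishes everywhere off $E$. Hence $u_F=1$ on $\partial E$, and $E\subset F$.
\end{proof}

\section{Proof of the inequality in Theorem \ref{A}}

By homogeneity it is enough to prove
\begin{equation}\label{add}
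V(E_1+E_2)\ge V(E_1)+V(E_2).
\end{equation}
Assume \eqref{R} first. Put $s=V(E_1)+V(E_2)$, $\lambda_i=V(E_i)/s$ and $F_i=E_i/\lambda_i$, so that $V(F_i)=s$. Proposition \ref{sum} at the points $\lambda_1x$ and $\lambda_2x$ gives
\[
u_{E_1+E_2}(x)\ge\min\{u_{F_1}(x),u_{F_2}(x)\}.
\]
Divide by $u_{F_1}(x)$ and let $|x|\to\infty$. Lemma \ref{ratio} gives $V(E_1+E_2)\ge s$.

For general $\A$, approximate $\A|_{\Sp}$ in $C^1$ by smooth maps and extend them homogeneously. This gives $\A_k\in M_p(2\alpha)$ satisfying \eqref{R}, with $|\A_k(\eta)-\A(\eta)|\le\epsilon_k|\eta|^{p-1}$ and $\epsilon_k\to0$. Let $u_k$ and $u$ be the corresponding capacitary functions of an admissible set $E$. By \eqref{flux} for $\A_k$ with $\phi=u$, we have $\|\nabla u_k\|_p\le C\|\nabla u\|_p$. Testing both equations with $u_k-u$ gives
\[
\int\ip{\A(\nabla u_k)-\A(\nabla u)}{\nabla u_k-\nabla u}\,dx
=\int\ip{(\A-\A_k)(\nabla u_k)}{\nabla u_k-\nabla u}\,dx\to0 .
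\]
By \eqref{mono} and H\"older's inequality, $\nabla u_k\to\nabla u$ in $L^p$. So $\Cp_{\A_k}(E)\to\Cp_\A(E)$, and \eqref{add} passes to the limit.\qed

\section{The case of equality in Theorem \ref{A}}

Homothetic sets give equality by scaling. For the converse, assume \eqref{R} and equality in \eqref{add}. Write $u_i=u_{E_i}$ and $u=u_{E_1+E_2}$, and let $K_i(t)$ and $K(t)$ be their superlevel sets.

Proposition \ref{sum} gives $K_1(t)+K_2(t)\subset K(t)$. By Corollary \ref{level} and \eqref{add},
\[
V(K(t))=V(K_1(t))+V(K_2(t))\le V(K_1(t)+K_2(t)).
\]
Lemmas \ref{comp} and \ref{ratio} now show that
\begin{equation}\label{levels}
K(t)=K_1(t)+K_2(t)\qquad(0<t<1).
\end{equation}

Define $C^1$ maps
\[
G_i=\Big(u_i,\frac{\nabla u_i}{|\nabla u_i|}\Big):\R^n\setminus E_i\longrightarrow(0,1)\times\Sp .
\]
They are onto, since each $K_i(t)$ is a convex body with $C^2$ boundary. Suppose $G_1(x)=G_2(y)=(t,\omega)$. Then $x$ and $y$ minimize $\ip\cdot\omega$ on $K_1(t)$ and $K_2(t)$. By \eqref{levels}, $x+y\in\partial K(t)$, so $u(x+y)=t$.

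By Proposition \ref{sum}, $(x,y)$ is therefore a maximum point of the function $\Psi$ formed from $u_1,u_2,u$. Apply Lemma \ref{two}. Equation \eqref{nondiv} gives $\tr(a(\omega)S)=0$, so $S=0$. Hence $\theta_1^2D^2u_1(x)-\theta_2^2D^2u_2(y)$ is a multiple of $\omega\otimes\omega$. Its trace against $a(\omega)$ is zero, so it vanishes. Since $\theta_i=|q|/|\nabla u_i|$, we obtain
\[
\frac{D^2u_1(x)}{|\nabla u_1(x)|^2}=\frac{D^2u_2(y)}{|\nabla u_2(y)|^2}=:M .
\]
If $P$ is the orthogonal projection onto $\omega^\perp$, it follows that
\begin{equation}\label{DG}
\frac{DG_1(x)\eta}{|\nabla u_1(x)|}=\big(\ip\omega\eta,\,PM\eta\big)=\frac{DG_2(y)\eta}{|\nabla u_2(y)|}\qquad(\eta\in\R^n).
\end{equation}

Let $x_*$ be a point of $K_1(1/2)$ farthest from the origin, and choose $y_*$ with $G_2(y_*)=G_1(x_*)$. The principal curvatures of $\partial K_1(1/2)$ at $x_*$ are positive, so $DG_1(x_*)$ is invertible. By \eqref{DG}, so is $DG_2(y_*)$. Thus $T=G_2^{-1}\circ G_1$ is a $C^1$ map on a small cube about $x_*$, where we use the local inverse at $y_*$. By \eqref{DG} again,
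\[
DT=\rho I,\qquad \rho=|\nabla u_1|\big/\big(|\nabla u_2|\circ T\big)>0 .
\]
The $j$th component of $T$ therefore depends only on $x_j$, and so does its derivative $\rho$. Since $n\ge2$, $\rho$ is constant and $T(x)=\rho x+z_0$. Consequently $u_1=u_F$ near $x_*$, where $F=(E_2-z_0)/\rho$.

We now use the classical unique continuation theorem \cite{AKS}, \cite[Theorem 17.2.6]{H}. It states that if $(a_{ij})$ is real, symmetric, positive definite and locally Lipschitz in a domain, then a $C^2$ function that satisfies $|\sum a_{ij}w_{x_ix_j}|\le C(|w|+|\nabla w|)$ locally, and vanishes on a nonempty open subset, vanishes identically. Off $E_1\cup F$, the function $w=u_1-u_F$ satisfies
\[
\tr\big(a(\nabla u_1)D^2w\big)=\tr\big((a(\nabla u_F)-a(\nabla u_1))D^2u_F\big),
\]
and the right side is locally $O(|\nabla w|)$. So $u_1=u_F$ in the component $O$ of $\R^n\setminus(E_1\cup F)$ that contains $x_*$.

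At a point of $\bar O\setminus E_1$ we have $u_F=u_1<1$, so the point lies outside $F$ and belongs to $O$. Thus $O$ is open and closed in the connected set $\R^n\setminus E_1$, and equals it. By symmetry $O=\R^n\setminus F$. Hence $E_1=F$, and Theorem \ref{A} is proved.\qed

\part{The Minkowski problem for nonlinear capacity}

\section{Introduction and statement of results}

Let $E$ be a convex body. Almost every $x\in\partial E$ is \emph{regular}, meaning that $E$ has a unique outer unit normal $\nu(x)$ there. The classical Minkowski problem prescribes the image of $\Hm|_{\partial E}$ under $\nu$. It is solvable for a finite positive Borel measure $\mu$ on $\Sp$ exactly when
\begin{equation}\label{cond}
\int|\ip\theta\xi|\,d\mu(\xi)>0\ \text{ for all }\theta\in\Sp,\qquad \int\xi\,d\mu(\xi)=0 .
\end{equation}
Jerison \cite{J} solved the analogous problem for Newtonian capacity; see \cite{CJL,J2} for the direct variational method. Colesanti, Nystr\"om, Salani, Xiao, Yang and Zhang \cite{CNSXYZ} treated $p$-capacity, with existence for $1<p<2$ under an extra condition on $\mu$. The following theorem is \cite[Theorem B]{AGHLV}.

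From now on $\A=\nabla f\in M_p(\alpha)$ satisfies \eqref{R}, and $f$ is positively homogeneous of degree $p$. Thus $f$ is convex, $pf(\eta)=\ip{\A(\eta)}\eta$, and $f(\eta)$ is comparable to $|\eta|^p$. A \emph{nontangential} limit at $x\in\partial E$ is a limit within every region $\{y:|y-x|<k\,d(y,E)\}$, $k>1$.

\begin{maintheorem}\label{B}
{\rm(a)} For every convex body $E$, the gradient $\nabla u_E$ has a nontangential limit almost everywhere on $\partial E$, and
\[
\mu_E(Z)=\int_{\nu^{-1}(Z)}f(\nabla u_E)\,d\Hm
\]
defines a finite Borel measure on $\Sp$.

{\rm(b)} If $\mu$ satisfies \eqref{cond} and $p\ne n-1$, there is a convex body $E$ with $\mu_E=\mu$. It is unique up to translation.

{\rm(c)} If $\mu$ satisfies \eqref{cond} and $p=n-1$, there is a convex body $E$ with $\Cp_\A(E)=1$ and $b\mu_E=\mu$ for some $b>0$. It is unique up to translation.
\end{maintheorem}

The proof in \cite{AGHLV} first develops reverse H\"older and boundary Harnack inequalities in Lipschitz domains, following \cite{LN}. It then proves weak continuity of $E\mapsto\mu_E$, derives a Hadamard formula by smooth approximation, and solves the problem for polytopes before passing to general $\mu$. Flat limits are excluded by means of \cite{LN2} and an argument from \cite{VV}.

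We keep the usual minimization problem, but solve it directly for $\mu$. Two lemmas replace the steps just listed. Lemma \ref{hopf} is a version of the familiar linear expansion at a boundary point with a touching ball (compare \cite[Lemma 11.17]{CaS}). For a convex set it holds uniformly at all boundary points, and so supplies an integrable majorant for the gradient. Lemma \ref{gain} is a form of Thomson's principle. The Rellich--Pohozaev vector field used below is classical and also appears in \cite{AGHLV}.

\section{Boundary behavior of capacitary functions}

Let $E$ be admissible, $u=u_E$ and $v=1-u$. Fix $x\in E$ and a unit vector $\nu$ such that $\delta(y):=\ip{y-x}\nu\le0$ on $E$. Put
\[
B_r^+=B(x,r)\cap\{\delta>0\},\qquad m(r)=\inf_{B_r^+}\frac v\delta,\qquad
\gamma(x,\nu)=\lim_{r\to0}m(r).
\]
The limit exists, possibly infinite, because $m(r)$ increases as $r$ decreases. For $0<\beta<1$ let $\Lambda_\beta$ be the cone $\{y:\delta(y)>\beta|y-x|\}$.

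\begin{lemma}\label{hopf}
Write $\gamma=\gamma(x,\nu)$. Then $\gamma>0$, $v(x+r\nu)/r\to\gamma$ as $r\to0$, and
\begin{equation}\label{dom}
\frac{v(y)}{\delta(y)}+|\nabla v(y)|\le C\gamma\qquad(y\in\Lambda_\beta),
\end{equation}
where $C=C(n,p,\alpha,\beta)$. If $\gamma<\infty$, then $\nabla v(y)\to\gamma\nu$ as $y\to x$ in $\Lambda_\beta$.
\end{lemma}

\begin{proof}
Off $E$, the linear operator $\mathcal Lw=\tr(a(\nabla u)D^2w)$ is uniformly elliptic. It annihilates $v$ and all affine functions. Its nonnegative solutions satisfy the Krylov--Safonov Harnack inequality \cite[Corollary 9.25]{GT}. With Hopf's barrier \cite[Lemma 3.4]{GT}, this shows that a nonnegative solution in $B(y_0,r)$ obeys
\[
w(y)\ge c\,w(y_0)\,(r-|y-y_0|)/r .
\]
Given $y\in B_r^+$, use this with $y_0=y+(r-\delta(y))\nu$, and join $y_0$ to $x+r\nu$ by Harnack's inequality. We obtain
\begin{equation}\label{star}
\frac{w(x+r\nu)}r\le C\inf_{B_r^+}\frac w\delta\quad\text{whenever }w\ge0\text{ and }\mathcal Lw=0\text{ in }B_{4r}^+ .
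\end{equation}
For $w=v$ this gives $0<v(x+r\nu)\le Cr\gamma$ for every $r>0$. Then \eqref{dom} follows from \eqref{int}.

If $\gamma=\infty$, then $v(x+r\nu)/r\to\infty$ by definition. If $\gamma<\infty$, apply \eqref{star} to $w=v-m(4r)\delta$. This gives
\[
w(x+r\nu)/r\le C\big(m(r)-m(4r)\big)\to0 .
\]
By Harnack's inequality, $v(x+ry)/r\to\gamma\ip y\nu$ locally uniformly in $\{|y|<4,\ \ip y\nu>0\}$. By \eqref{int}, the gradients converge as well.
\end{proof}

Convexity of $f$ and \eqref{flux} give Dirichlet's principle:
\begin{equation}\label{dir}
\Cp_\A(E)=p\int f(\nabla u_E)\,dx\le p\int f(\nabla\phi)\,dx\qquad(\phi\in\D,\ \phi=1\text{ on }E).
\end{equation}
They also give a bound in the other direction.

\begin{lemma}\label{gain}
If $E\subset F$ are admissible, then
\[
\Cp_\A(F)-\Cp_\A(E)\ge p(p-1)\int_{F\setminus E}f(\nabla u_E)\,dx .
\]
\end{lemma}

\begin{proof}
By convexity and Euler's identity,
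\[
f(\nabla u_F)\ge\ip{\A(\nabla u_E)}{\nabla u_F}-(p-1)f(\nabla u_E).
\]
Integrate over $\R^n\setminus F$, and use \eqref{flux} with $\phi=u_F$. This gives
\[
\tfrac1p\Cp_\A(F)\ge\Cp_\A(E)-(p-1)\Big(\tfrac1p\Cp_\A(E)-\int_{F\setminus E}f(\nabla u_E)\,dx\Big),
\]
which is the assertion.
\end{proof}

\begin{proposition}\label{poh}
Theorem \ref{B}{\rm(a)} holds. If $0$ is an interior point of $E$, then
\begin{equation}\label{poho}
(n-p)\Cp_\A(E)=p(p-1)\int h_E\,d\mu_E .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $0$ is an interior point. At regular points put $\gamma(x)=\gamma(x,\nu(x))$. This function is Borel, since it is the limit of $v(x+r\nu(x))/r$. We have $\ip x{\nu(x)}\ge c$, so the ray $\{(1+s)x:s>0\}$ lies in a cone $\Lambda_\beta$ at $x$, with $\beta$ independent of $x$. We parametrize the exterior of $E$ by
\begin{equation}\label{polar}
y=(1+s)x,\qquad dy=(1+s)^{n-1}\ip x{\nu(x)}\,ds\,d\Hm(x).
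\end{equation}

For $0<t<1$, H\"older's inequality along rays and Lemma \ref{gain} give
\[
\int_{\partial E}\Big(\frac{v((1+t)x)}t\Big)^pd\Hm
\le\frac Ct\int_{(1+t)E\setminus E}|\nabla u|^p\,dy
\le C\,\frac{(1+t)^{n-p}-1}t\le C .
\]
As $t\to0$, the lower limit of $v((1+t)x)/t$ is at least $\gamma(x)\ip x{\nu(x)}$. By Fatou's lemma, $\gamma\in L^p(\partial E)$.

At a regular point $x$ we have $d(y,E)=\delta(y)^++o(|y-x|)$. So near $x$, each nontangential region lies in some $\Lambda_\beta$. By Lemma \ref{hopf}, $\nabla u$ has the nontangential limit $-\gamma\nu$ almost everywhere. This proves Theorem \ref{B}(a).

Off $E$, the $C^1$ vector field
\[
Y(y)=f(\nabla u)\,y-\ip y{\nabla u}\,\A(\nabla u)
\]
has divergence $(n-p)f(\nabla u)$. Since $\nabla u\in L^p$, its flux through $\partial B(0,R)$ tends to $0$ along a sequence $R\to\infty$. The divergence theorem therefore gives, for $s>0$,
\[
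(n-p)\int_{\R^n\setminus(1+s)E}f(\nabla u)\,dy
=-(1+s)^{n-1}\int_{\partial E}\ip{Y((1+s)x)}{\nu(x)}\,d\Hm .
\]
For $s<1$, the last integrand is bounded in absolute value by $C\gamma(x)^p$, by \eqref{dom}. As $s\to0$ it tends almost everywhere to $(1-p)f(\nabla u(x))\ip x{\nu(x)}$, because the limit of $\nabla u$ is parallel to $\nu$. Dominated convergence gives \eqref{poho}.
\end{proof}

\section{The Hadamard variational formula}

In this section $E$ is a convex body with $0$ in its interior. Set
\[
\hat\mu_E=\frac{p(p-1)}{n-p}\,\frac{V(E)}{\Cp_\A(E)}\,\mu_E ,
\]
so that \eqref{poho} becomes
\begin{equation}\label{norm}
\int h_E\,d\hat\mu_E=V(E).
\end{equation}
For continuous $\phi\ge0$ on $\Sp$ and $t>0$, let
\[
E_t=\{y:\ip y\xi\le h_E(\xi)+t\phi(\xi)\text{ for all }\xi\in\Sp\}.
\]
A one-sided variational formula will be enough.

\begin{lemma}\label{var}
$\displaystyle\liminf_{t\to0^+}\frac{V(E_t)-V(E)}t\ge\int\phi\,d\hat\mu_E$.
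\end{lemma}

\begin{proof}
Let $x\in\partial E$ be regular, and let $0<\sigma<\phi(\nu(x))/\ip x{\nu(x)}$. For $\xi$ near $\nu(x)$ we have $\sigma\ip x\xi<\phi(\xi)$. For the remaining $\xi$, the difference $h_E(\xi)-\ip x\xi$ has a positive lower bound. Hence $(1+t\sigma)x\in E_t$ for all small $t$. Substituting $s=t\sigma$ in \eqref{polar} and applying Fatou's lemma, we get
\[
\liminf_{t\to0^+}\frac1t\int_{E_t\setminus E}f(\nabla u_E)\,dy
\ge\int_{\partial E}\phi(\nu)f(\nabla u_E)\,d\Hm=\int\phi\,d\mu_E .
\]
Now use Lemma \ref{gain} and $V=\Cp_\A^{1/(n-p)}$.
\end{proof}

\begin{proposition}\label{first}
Every admissible $L$ satisfies $V(L)\le\int h_L\,d\hat\mu_E$.
\end{proposition}

\begin{proof}
Choose $k>0$ so that $\phi=kh_E-h_L\ge0$. Then $E_t+tL\subset(1+tk)E$, so \eqref{add} gives
\[
V(E_t)+tV(L)\le(1+tk)V(E).
\]
By Lemma \ref{var}, $\int(kh_E-h_L)\,d\hat\mu_E+V(L)\le kV(E)$. The terms containing $k$ cancel by \eqref{norm}.
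\end{proof}

Applied to all translates of $L$, the proposition shows that $\int\xi\,d\mu_E=0$. Since $\gamma>0$, the measure $\mu_E$ also satisfies the first condition in \eqref{cond}. So both conditions are necessary. Moreover, Lemma \ref{var} with $0\in L$ and $\phi=h_L$, together with the proposition applied to $E+tL$, gives the full Hadamard formula
\[
\frac d{dt}\Cp_\A(E+tL)\Big|_{t=0^+}=p(p-1)\int h_L\,d\mu_E .
\]

\section{Proof of Theorem \ref{B}}

\subsection{Sets with empty interior}

\begin{proposition}\label{flat}
Let $E$ be admissible, and suppose that $\Cp_\A(E^t)\le\Cp_\A(E)+Ct$ for $0<t<1$. Then $E$ has nonempty interior.
\end{proposition}

\begin{proof}
Write $u=u_E$ and $v=1-u$. Lemma \ref{gain} gives
\begin{equation}\label{layer}
\int_{E^t}|\nabla u|^p\,dy\le Ct .
\end{equation}

\emph{Case 1: $\dim E\le n-2$.} The volume of $E^t$ is at most $Ct^2$. Take $\phi=(1-d(\cdot,E)/t)^+$ in \eqref{flux}. By H\"older's inequality and \eqref{layer},
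\[
\Cp_\A(E)\le\frac Ct\int_{E^t}|\nabla u|^{p-1}\,dy\le Ct^{-1}\,t^{1-1/p}\,t^{2/p}\to0 ,
\]
a contradiction.

\emph{Case 2: $\dim E=n-1$.} We shall show that dilating $E$ changes its capacity too slowly. We may assume that $0\in E\subset H=\nu^\perp$, where $|\nu|=1$. For $x\in E$ put $\gamma(x)=\gamma(x,\nu)$. By Lemma \ref{hopf}, Fatou's lemma, H\"older's inequality and \eqref{layer},
\begin{equation}\label{Lp}
\int_E\gamma^p\,d\Hm\le\liminf_{t\to0}\int_E\Big(\frac{v(x+t\nu)}t\Big)^pd\Hm<\infty .
\end{equation}

Let $\Sigma$ be the boundary of $E$ relative to $H$. We claim that
\begin{equation}\label{edge}
\sup_{B(z,r)}v\le Cr\gamma(x)\qquad\text{for }z\in\Sigma,\ r>0,\ x\in E\cap B(z,r).
\end{equation}
Let $e\in H$ be an outer unit normal of $E$ at $z$. Join the two discs $D_\pm=(H\cap\bar B(z,r))\pm r\nu$ by the segment with endpoints $z+re\pm r\nu$. The resulting set is connected, has diameter at most $4r$, and has distance at least $r$ from $E$. By \eqref{int} and \eqref{dom},
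\[
v\le Cv(x+r\nu)\le Cr\gamma(x)\quad\text{on }D_+\cup D_- .
\]
The sublevel sets of $v$ are convex by Corollary \ref{level}, and $B(z,r)$ lies in the convex hull of $D_+\cup D_-$. This proves \eqref{edge}.

Put $N_t=\{y:d(y,\Sigma)<t\}$, and let $\{z_j\}$ be a maximal $t$-separated subset of $\Sigma$. The balls $B(z_j,5t)$ cover $N_{4t}$. The sets $E\cap B(z_j,t/2)$ are disjoint, and by convexity each has $\Hm$ measure at least $ct^{n-1}$. Raise \eqref{edge}, with $r=5t$, to the power $p$, average over $x$ in these sets, and sum over $j$. We find
\[
t^{-p}\int_{N_{4t}}v^p\,dy\le Ct\int_{E\cap N_t}\gamma^p\,d\Hm=o(t),
\]
where the last step uses \eqref{Lp} and $\Hm(E\cap N_t)\to0$. Test the equation with $\chi^pv$, where $\chi$ is a cutoff between $N_{2t}$ and $N_{4t}$. This gives Caccioppoli's inequality
\[
\int_{N_{2t}}|\nabla v|^p\,dy\le Ct^{-p}\int_{N_{4t}}v^p\,dy=o(t).
\]

Finally let $\zeta=\min\{1,(d(\cdot,\Sigma)/t-1)^+\}$. The function $1-\zeta v$ belongs to $\D$ and equals $u$ off $N_{2t}$. It equals $1$ on $E\cup N_t$, which contains $(1+ct)E$ for a fixed small $c>0$. By \eqref{dir},
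\[
\big((1+ct)^{n-p}-1\big)\Cp_\A(E)\le C\int_{N_{2t}}\big(|\nabla v|^p+t^{-p}v^p\big)\,dy=o(t).
\]
This is impossible, since $p<n$.
\end{proof}

\subsection{Existence}

Let $\mu$ satisfy \eqref{cond}, and put
\[
m=\inf\Big\{\int h_L\,d\mu:\ L\text{ admissible},\ V(L)=1\Big\}.
\]
The integral is invariant under translations of $L$, so we may take a minimizing sequence with $0\in L_j$. Whenever $0,x\in L$, condition \eqref{cond} gives
\begin{equation}\label{coer}
\int h_L\,d\mu\ge\int\ip x\xi^+d\mu=\frac12\int|\ip x\xi|\,d\mu\ge c|x| .
\end{equation}
So the $L_j$ are uniformly bounded. By Blaschke's selection theorem we may assume that they converge in Hausdorff distance to a compact convex set $E$. Then $\int h_E\,d\mu=m$.

If $\psi\in C_0^\infty(\R^n)$ equals $1$ near $E$, then \eqref{dir} for $L_j$ with $j$ large gives $1\le C\int|\nabla\psi|^p$. Thus $E$ is admissible, and $m>0$ by \eqref{coer}. For each $t\in(0,1)$ we have $L_j\subset K_E(t)$ for large $j$, so $V(E)\ge1$ by Corollary \ref{level}. By homogeneity,
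\begin{equation}\label{min}
mV(L)\le\int h_L\,d\mu\qquad\text{for every admissible }L .
\end{equation}
The choice $L=E$ gives $V(E)=1$. The choice $L=E^t$ gives $V(E^t)\le1+Ct$, so $E$ is a body by Proposition \ref{flat}. Translate it so that $0$ is an interior point.

Let $\phi\ge0$ be continuous. Since $h_{E_t}\le h_E+t\phi$, inequality \eqref{min} gives
\[
m\big(V(E_t)-V(E)\big)\le t\int\phi\,d\mu .
\]
By Lemma \ref{var}, $\mu-m\hat\mu_E$ is a nonnegative measure. By \eqref{norm}, it integrates the positive function $h_E$ to zero. Hence $\mu=m\hat\mu_E=b\mu_E$ for some $b>0$, and $\Cp_\A(E)=1$. This is the existence statement in (c). Since
\begin{equation}\label{scale}
\mu_{\rho E+z}=\rho^{\,n-1-p}\mu_E ,
\end{equation}
a suitable dilate of $E$ solves (b) when $p\neq n-1$.

\subsection{Uniqueness}

Let $E,F$ be convex bodies with $\mu_E$ proportional to $\mu_F$. Translate them so that $0$ is interior to both, and write $\hat\mu_E=k\hat\mu_F$. By Proposition \ref{first} and \eqref{norm},
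\[
V(F)\le\int h_F\,d\hat\mu_E=kV(F).
\]
So $k\ge1$, and by symmetry $k=1$. Applying the proposition once more,
\[
V(E+F)\le\int(h_E+h_F)\,d\hat\mu_E=V(E)+V(F).
\]
Thus equality holds in \eqref{add}, and Theorem \ref{A} gives $F=\rho E+z$. In case (b), \eqref{scale} forces $\rho=1$. In case (c), the normalization of the capacities does. This completes the proof of Theorem \ref{B}.\qed

\end{document}
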